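\documentclass{amsart}
\usepackage{amssymb}
\title[Rational identities with circuits of linear size]{Rational identities
of matrices with circuits of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\field}{\mathbb{K}}
\newcommand{\cfield}{\overline{\mathbb{K}}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\skf}{\mathbf{D}}
\newcommand{\cent}{\mathbf{C}}
\newcommand{\mat}[2]{{#1}^{#2\times #2}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Hrube\v{s} and Wigderson asked how large matrices must be in order to
evaluate a given noncommutative computation with divisions. Over every
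field, we construct a circuit with $7n$ gates in two indeterminates which
can be evaluated on generic $m\times m$ matrices exactly when $m>n$. Thus
the required matrix size is at least linear in the size of the circuit.
The circuit iterates one fixed recursion of Toda type, whose stopping time
we determine in an arbitrary skew field.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By the work of Amitsur \cite{Am66}, a noncommutative rational function is
determined by its values on matrices of all sizes. No single size is
enough, since matrices of a fixed size satisfy polynomial identities
(Amitsur--Levitzki \cite{AL}) and further rational ones (Bergman
\cite{Be76}). Hrube\v{s}--Wigderson \cite{HW} introduced noncommutative
circuits with division and raised the quantitative problem: how large must
matrices be for a computation of a given size to be defined on them? This
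matrix size governs the cost of testing identities by random substitution,
and also the cost of their procedure for eliminating divisions.

Upper bounds are available for several restricted models.
\begin{itemize}
\item For formulae, where intermediate results cannot be reused, a size
linear in the length of the formula suffices; see Derksen--Makam \cite{DM}.
Identities between such formulae can be tested in deterministic polynomial
time; see Garg--Gurvits--Oliveira--Wigderson \cite{GGOW} and
Ivanyos--Qiao--Subrahmanyam \cite{IQS}.
\item A nonzero polynomial is detected by matrices of size linear in its
degree, as exploited by Bogdanov--Wee \cite{BW}, and also of size
logarithmic in its number of monomials; see
Arvind--Joglekar--Mukhopadhyay--Raja \cite{AJMR}. For homogeneous circuits
of constant depth see Lakhani--Saxena \cite{LS}.
\end{itemize}
For general circuits it is an open question whether a polynomial size
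suffices.

The closest earlier result in the opposite direction is also in \cite{DM}.
There the Cayley--Hamilton theorem is used to build linear matrices of order
about $n^2$ which are invertible over the free skew field, but singular
under all substitutions of size at most $n$. This, like every other
construction known to us, takes at least of the order of $n^2$ gates to
exclude the sizes up to $n$. The resulting lower bounds for circuits with
$s$ gates are therefore no better than of the order of $\sqrt{s}$.

We show here that $7n$ gates are enough (Theorem \ref{thm:main}), so that
circuits with $s$ gates can require matrices of size greater than $s/7$.
This holds over every field, with two indeterminates and a bounded number of
registers. It rules out every sublinear bound in the problem of Hrube\v{s}
and Wigderson for circuits. It is only a partial answer to that problem: we
prove no new upper bound.

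The recursion that we iterate is a form of the nonabelian Toda chain, taken
with respect to an inner derivation. The links of this chain with
quasideterminants and with factorizations of differential operators are due
to Gelfand--Retakh \cite{GR} and Etingof--Gelfand--Retakh \cite{EGR}; see
also Retakh--Rubtsov \cite{RR}. Our contribution is to use it as a short
certificate for the Cayley--Hamilton dependence. The identities that we need
are proved below.

\section{Noncommutative rational circuits}\label{s:circuits}

Let $\field$ be a field and $\cfield$ its algebraic closure. A
\emph{rational circuit} over $\field$ is a finite sequence of \emph{gates}.
Each gate is the sum, difference or product of two operands, or the inverse
of one operand. An operand is an indeterminate, an element of $\field$, or an
earlier gate. The last gate is the \emph{output}, and the number of gates is
the \emph{size} of the circuit.

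If elements of a unital $\field$-algebra are substituted for the
indeterminates, we can evaluate the gates in order. The circuit is
\emph{defined} at this point if every element that has to be inverted is
invertible. It is \emph{nondegenerate} if it is defined at some tuple of
square matrices over $\field$. A nondegenerate circuit represents a
noncommutative rational function, i.e., an element of the free skew field,
and this function is zero if and only if all matrix values of the output are
zero. We refer to Kaliuzhnyi-Verbovetskyi--Vinnikov \cite[Section 2]{KVV}
for this description of the free skew field.

For a nondegenerate circuit $\Phi$, let $\mu(\Phi)$ be the least $m$ such
that $\Phi$ is defined at a tuple of $m\times m$ matrices over $\cfield$.
Let $\mu(s)$ be the supremum of $\mu(\Phi)$ over nondegenerate circuits of
size at most $s$. The problem discussed in Section \ref{s:intro} is to find
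the growth of $\mu(s)$. Unfolding a circuit into a formula and applying
\cite{DM} gives $\mu(s)\le 2^{O(s)}$.

To exhibit points at which a circuit is defined we use generic matrices. Let
$X$ and $Y$ be $m\times m$ matrices whose $2m^2$ entries are independent
commuting indeterminates, and let $F$ be the field of rational functions in
these entries over $\field$. By a theorem of Amitsur
\cite[Theorem 3.2.6]{Row}, the ring of central quotients of the
$\field$-algebra generated by $X$ and $Y$ is a skew field. We denote it by
$\skf_m$; it is a subring of $\mat{F}{m}$. The following standard fact is
contained in the proof of \cite[Proposition 2.1]{KVV}.

\begin{prop}\label{prop:generic}
If a circuit in two indeterminates is defined at the point $(X,Y)$ of
$\skf_m$, then it is defined on a nonempty Zariski open set of pairs of
$m\times m$ matrices over $\cfield$, and it is nondegenerate.
\end{prop}

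\begin{proof}
The values of the gates are finitely many matrices over $F$. Specialize the
entries of $X$ and $Y$ in $\cfield$ so that no denominator of an entry of
these matrices vanishes. All the relations between the gates are preserved,
including those which say that one gate is the inverse of another. Hence the
circuit is defined at the specialized pair. The entries of this pair lie in a
finite extension $L$ of $\field$, say of degree $e$. The regular
representation of $L$ gives a unital $\field$-algebra homomorphism
$\mat{L}{m}\to\mat{\field}{me}$, and the circuit is defined at the image of
the pair.
\end{proof}

\section{A recursion of Toda type}\label{s:toda}

In this section $\ring$ is a ring with identity, $x\in\ring$, and $y$ is an
invertible element of $\ring$. We construct operators which annihilate $y$,
$yx$, $yx^2$, \ldots\ one after another.

\begin{dfn}\label{dfn:rec}
Put $r_0=0$ and $w_1=y^{-1}xy$. For $j=1,2,\ldots$ put
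\begin{equation}\label{eq:rec}
r_j=r_{j-1}+w_jx-xw_j,\qquad w_{j+1}=r_j^{-1}w_jr_j .
\end{equation}
The recursion \emph{stops at step $n$} if $r_1,\ldots,r_{n-1}$ are invertible
and $r_n$ is not. As long as $w_j$ is defined, we define additive maps
$T_j\colon\ring\to\ring$ by
\begin{equation}\label{eq:T}
T_0(h)=h,\qquad T_j(h)=x\,T_{j-1}(h)-T_{j-1}(h)\,w_j .
\end{equation}
\end{dfn}

\begin{ex}\label{ex:first}
We have $r_1=y^{-1}xyx-xy^{-1}xy$. In a nonzero commutative ring the
recursion stops at step $1$.
\end{ex}

\begin{ex}\label{ex:weyl}
Let $\ring$ be the skew field of fractions of the Weyl algebra over
$\mathbb{Q}$, with generators satisfying $xt-tx=1$, and let $y=t^{\alpha}$
with $\alpha\in\mathbb{Z}$. By induction, as long as the recursion continues,
\[
w_j=x+(\alpha-2j+2)\,t^{-1},\qquad r_j=j(\alpha-j+1)\,t^{-2}.
\]
So it stops at step $\alpha+1$ if $\alpha\ge 0$, and never stops if
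$\alpha<0$.
\end{ex}

The reason for the choice \eqref{eq:rec} is that it makes the maps $T_j$
satisfy a three-term relation with right multiplication by $x$.

\begin{prop}\label{prop:three}
Suppose that $r_1,\ldots,r_{n-1}$ are defined and invertible. Then for
$1\le j\le n$ and $h\in\ring$ the following hold.
\begin{enumerate}
\item $T_j(ch)=c\,T_j(h)$ for every $c\in\ring$ commuting with $x$.
\item $T_j(hx)=T_j(h)\,x+T_{j-1}(h)\,r_j$.
\item $T_j(yx^i)=0$ for $0\le i<j$.
\item $T_j(yx^j)=y\,r_1\cdots r_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (1) follows from \eqref{eq:T} by induction on $j$.

We prove (2) by induction on $j$. For $j=1$,
\[
T_1(hx)-T_1(h)x=(xhx-hxw_1)-(xhx-hw_1x)=hr_1 .
\]
Assume that (2) holds for some $j<n$. Write $p=T_{j-1}(h)$ and
$q=T_j(h)=xp-pw_j$, so that $T_j(hx)=qx+pr_j$. Since $r_jw_{j+1}=w_jr_j$,
\begin{align*}
T_{j+1}(hx)&=x(qx+pr_j)-(qx+pr_j)w_{j+1}\\
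&=(xq-qw_{j+1})x+q(w_{j+1}x-xw_{j+1})+(xp-pw_j)r_j\\
&=T_{j+1}(h)\,x+q\,(w_{j+1}x-xw_{j+1}+r_j)\\
&=T_{j+1}(h)\,x+T_j(h)\,r_{j+1}.
\end{align*}

We prove (3) by induction on $i$, simultaneously for all $j$ with $i<j\le n$.
We have $T_1(y)=xy-yw_1=0$, and therefore $T_j(y)=0$ for all $j\ge 1$. If
$j>i+1$, then (2) gives
\[
T_j(yx^{i+1})=T_j(yx^i)\,x+T_{j-1}(yx^i)\,r_j,
\]
and both terms vanish by the induction hypothesis.

Finally, (2) and (3) give $T_j(yx^j)=T_{j-1}(yx^{j-1})\,r_j$. Together with
$T_0(y)=y$ this proves (4).
\end{proof}

In a skew field we can say exactly when the recursion stops. The bound on
$\ker T_j$ in the proof is the factorized case of Amitsur's bound \cite{Am48}
on the solution space of a linear differential equation.

\begin{thm}\label{thm:stop}
Let $\skf$ be a skew field, let $x,y\in\skf$ with $y\neq 0$, and let $\cent$
be the centralizer of $x$ in $\skf$. Let $\ell$ be the dimension of the left
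$\cent$-vector space spanned by $y,yx,yx^2,\ldots$. If $\ell$ is finite, the
recursion stops at step $\ell$. If $\ell$ is infinite, it never stops.
\end{thm}

\begin{proof}
Right multiplication by $x$ is a $\cent$-linear map of the left
$\cent$-vector space $\skf$. So if $yx^j$ lies in the span of
$y,\ldots,yx^{j-1}$, then this span contains $yx^i$ for every $i$. It follows
that $y,\ldots,yx^{j}$ are independent for every $j<\ell$, and that for
finite $\ell$ the element $yx^\ell$ lies in the span of
$y,\ldots,yx^{\ell-1}$.

For $w\in\skf$, the $\cent$-linear map $h\mapsto xh-hw$ has a kernel of
dimension at most one. Indeed, if $xh=hw$ and $xh'=h'w$ with $h\neq 0$, then
\[
x\,h'h^{-1}=h'wh^{-1}=h'h^{-1}\,x,
\]
so $h'\in\cent h$. The map $T_j$ is a composition of $j$ such maps. Hence
$\dim_{\cent}\ker T_j\le j$ whenever $T_j$ is defined.

Let $1\le j<\ell$, and suppose that $r_1,\ldots,r_{j-1}$ are nonzero. If
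$r_j=0$, then by parts (3) and (4) of Proposition \ref{prop:three} the kernel
of $T_j$ contains the $j+1$ independent elements $y,\ldots,yx^j$, which is
impossible. By induction, $r_j$ is defined and nonzero for all $1\le j<\ell$.

If $\ell$ is finite, parts (1) and (3) give $T_\ell(yx^\ell)=0$. By part (4),
$y\,r_1\cdots r_\ell=0$, and so $r_\ell=0$.
\end{proof}

\begin{rem}\label{rem:hankel}
Expanding \eqref{eq:T} gives $T_n(h)=\sum_{j=0}^n x^jhc_j$ with $c_n=1$.
Parts (3) and (4) of Proposition \ref{prop:three} say that the matrix
$[x^jyx^i]_{i,j=0}^n$ maps the column $(c_j)$ to the column
$(0,\ldots,0,y\,r_1\cdots r_n)$. Thus $y\,r_1\cdots r_n$ is the Schur
complement of the leading $n\times n$ block whenever that block is
invertible. Gaussian elimination computes it in about $n^3$ operations.
Passing each of the elements $yx^i$ through the factors of $T_n$ takes about
$n^2$. The three-term relation is what allows us to dispense with these
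elements altogether.
\end{rem}

\section{Evaluation on matrices}\label{s:matrices}

Now let $x$ and $y$ be indeterminates. For $n\ge 1$, let $\Phi_n$ be the
circuit which computes in turn
\[
y^{-1},\ w_1,\ r_1,\ r_1^{-1},\ w_2,\ r_2,\ r_2^{-1},\ \ldots,\ w_n,\ r_n,\
r_n^{-1}
\]
according to Definition \ref{dfn:rec}. Each $w_j$ costs two multiplications.
Each $r_j$ costs two multiplications, one subtraction, and, for $j>1$, one
addition. There are $n+1$ inversions. Hence $\Phi_n$ has
\[
2n+(4n-1)+(n+1)=7n
\]
gates. It uses no constants, and only $x$, $w_j$, $r_j$ and $r_j^{-1}$ have to
be stored between consecutive steps.

\begin{thm}\label{thm:main}
Let $\field$ be any field and let $n\ge 1$. The circuit $\Phi_n$ is
nondegenerate, and the following hold.
\begin{enumerate}
\item If $m\le n$, then $\Phi_n$ is not defined at any pair of $m\times m$
matrices over any nonzero commutative $\field$-algebra.
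\item If $m>n$, then $\Phi_n$ is defined on a nonempty Zariski open set of
pairs of $m\times m$ matrices over $\cfield$.
\end{enumerate}
In particular, $\mu(\Phi_n)=n+1$.
\end{thm}

\begin{proof}
Let $m\le n$, and suppose that $\Phi_n$ is defined at a pair $(x,y)$ of
$m\times m$ matrices over a nonzero commutative ring. Then
$y,r_1,\ldots,r_m$ are invertible. By the Cayley--Hamilton theorem,
$x^m=\sum_{i<m}\gamma_ix^i$ with scalars $\gamma_i$. Proposition
\ref{prop:three} gives
\[
y\,r_1\cdots r_m=T_m(yx^m)=\sum_{i<m}\gamma_i\,T_m(yx^i)=0,
\]
a contradiction. This proves (1).

Let $m>n$. We apply Theorem \ref{thm:stop} to the generic matrices $X,Y$ in
the skew field $\skf_m$. We claim that $Y,YX,\ldots,YX^{m-1}$ are left
linearly independent over the centralizer of $X$. Suppose that
\begin{equation}\label{eq:dep}
\sum_{i=0}^{m-1}C_i\,YX^i=0,
\end{equation}
where the $C_i\in\skf_m$ commute with $X$. Let $E$ be an algebraic closure of
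the field generated over $\field$ by the entries of $X$, taken inside an
algebraic closure of $F$. The eigenvalues $\lambda_1,\ldots,\lambda_m\in E$ of
$X$ are distinct, because the discriminant of its characteristic polynomial
does not vanish at a diagonal matrix over $\cfield$ with distinct diagonal
entries. Choose an invertible matrix $P$ over $E$ with
$P^{-1}XP=\diag(\lambda_1,\ldots,\lambda_m)$. Then each $P^{-1}C_iP$ is
diagonal, say with diagonal entries $c_{i1},\ldots,c_{im}$. Every entry of
$Y'=P^{-1}YP$ is a nonzero linear form over $E$ in the entries of $Y$. Since
these are algebraically independent over $E$, no entry of $Y'$ vanishes.
After conjugation by $P$, the $(a,b)$ entry of \eqref{eq:dep} reads
\[
Y'_{ab}\sum_{i=0}^{m-1}c_{ia}\lambda_b^{\,i}=0 .
\]
For fixed $a$, the polynomial $\sum_i c_{ia}\lambda^i$ has degree less than
$m$ and has $m$ distinct roots. So all the $c_{ia}$ vanish, and the claim
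follows.

By Theorem \ref{thm:stop}, the elements $r_1,\ldots,r_{m-1}$ of $\skf_m$ are
defined and nonzero. As $n\le m-1$, the circuit $\Phi_n$ is defined at
$(X,Y)$. Proposition \ref{prop:generic} now gives both (2) and
nondegeneracy.
\end{proof}

\begin{cor}\label{cor:mu}
Over every field, $\mu(s)\ge\lfloor s/7\rfloor+1$ for all $s\ge 7$.
\end{cor}

This is Theorem \ref{thm:main} with $n=\lfloor s/7\rfloor$. We record two
other ways of reading the theorem. Let $\Psi_n$ be the circuit of size $7n-1$
obtained from $\Phi_n$ by deleting the last gate, so that its output is $r_n$.

\subsection{Rational identities.}\label{s:identities}
The circuit $\Psi_n$ is defined at every point at which $\Phi_{n-1}$ is (for
$n=1$, wherever $y$ is invertible). So it is defined on a dense open set of
pairs of $n\times n$ matrices over $\cfield$. The first paragraph of the proof
of Theorem \ref{thm:main}, with $m=n$, shows that its value at every such pair
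is zero. On the other hand, it has invertible values on matrices of size
$n+1$. Thus $r_n=0$ is a rational identity of $n\times n$ matrices which fails
in the free skew field and is computed by $7n-1$ gates.

\subsection{Identity testing.}\label{s:testing}
The circuit $\Psi_n$ represents a nonzero function. Appending the gate
$r_n-r_n$ gives a circuit of size $7n$ which represents zero. The two circuits
have the same domain, and they agree at every point of this domain of size at
most $n$: there are no such points of size less than $n$, and at size $n$ both
vanish. Consequently, any test for circuits of size $s\ge 7$ which only
queries values at matrices, whether deterministic or randomized, must use
matrices of size greater than $\lfloor s/7\rfloor$. This remains true if the
test is told whether the circuit is defined at each query, and if the matrix
entries may be taken from any commutative $\field$-algebra.

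\section{Conclusions}\label{s:conc}

The linear dependence of the powers of an $n\times n$ matrix can be certified
by $n$ steps of a single rational recursion. This gives rational identities of
$n\times n$ matrices with circuits of linear size, and the lower bound
$\mu(s)>s/7$ over every field. Whether $\mu(s)$ is bounded above by a linear
function of $s$, or by any polynomial, is not decided here. The construction
uses nested inversions throughout, and we do not know whether polynomial
identities of matrices have division-free circuits of linear size.

\end{document}
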